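\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide}

\newcounter{theo}
\newenvironment{paragr}[1][]{\par\refstepcounter{subsection}\noindent\textbf{\thesubsection.\ #1}}{\par\medskip}
\newenvironment{statement}[1]{\par\medskip\refstepcounter{theo}\noindent\textbf{#1 \thetheo}. --- \itshape}{\par\medskip}
\newenvironment{definition}{\par\medskip\refstepcounter{theo}\noindent\textbf{Definition \thetheo}. --- }{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark}. --- }{\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof.} --- }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\car}{\mathfrak{car}}
\newcommand{\reg}{\mathrm{reg}}
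\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\tgo}{\mathfrak{t}}
\newcommand{\pgo}{\mathfrak{p}}
\newcommand{\ago}{\mathfrak{a}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\langle}
\newcommand{\bd}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Properness of the $\xi$-stable Hitchin fibration\\ A proof by Plücker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Selon un théorème de Chaudouard et Laumon, pour un groupe semi-simple et un paramètre $\xi$ général, les triplets de Hitchin $\xi$-stables forment un champ de Deligne--Mumford lisse, propre sur la base de Hitchin. On en donne une preuve courte. La stabilité se lit sur les poids de certaines coordonnées de Plücker, et la limite stable d'une famille s'obtient en minimisant une fonction convexe affine par morceaux.
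\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
By a theorem of Chaudouard and Laumon, for a semisimple group and a general parameter $\xi$, the $\xi$-stable Hitchin triples form a smooth Deligne--Mumford stack, proper over the Hitchin base. We give a short proof in the same generality.

We expand the sections of the adjoint bundle in a formal frame which diagonalizes the Higgs field. Stability can be read off from the weights of the resulting Plücker coordinates. The stable limit of a family is then found in one step, by minimizing a convex piecewise affine function. Neither Langton's algorithm nor a stratification of the unstable locus is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{paragr}
This article gives a new proof of the main theorem of Chaudouard and Laumon's paper \cite{CL}, the properness of the truncated Hitchin fibration, on which their proof of the weighted fundamental lemma rests. We first translate the truncation into a condition on the minors of a matrix, and then solve the valuative criterion by linear programming. The argument is the same for every semisimple group. In this introduction we describe it for $\mathrm{SL}(n)$.
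\end{paragr}

\begin{paragr}
Fix an algebraically closed field $k$ in which $n!\neq0$, a smooth connected projective curve $C$ of genus $g$ over $k$, an effective divisor $D$ of degree $>2g-2$, and a point $\infty$ outside $D$. The stack $\mc$ classifies triples $(\ec,\theta,t)$. Here $\ec$ is a rank $n$ bundle with trivialized determinant, $\theta:\ec\to\ec(D)$ is traceless with distinct eigenvalues at $\infty$, and $t=(t_1,\dots,t_n)$ is an ordering of these eigenvalues. Keeping only $t$ and the characteristic polynomial of $\theta$ defines the Hitchin morphism $f:\mc\to\Ac$.

Let $\xi\in\RR^n$ have sum zero. A triple is \emph{$\xi$-stable} if
$$\deg(\ec')+\sum_{i\in I}\xi_i<0$$
for each $\theta$-invariant subbundle $0\neq\ec'\neq\ec$, where the $t_i$, $i\in I$, are the eigenvalues of $\theta$ on $\ec'_\infty$.

\begin{statement}{Theorem}\label{thm:intro}
\textup{(Chaudouard--Laumon)} If no nonempty proper subsum of the $\xi_i$ is an integer, the $\xi$-stable triples form a smooth Deligne--Mumford stack, proper over $\Ac$.
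\end{statement}

The hard point is the existence of stable limits. In \cite{CL} it is obtained from Langton's algorithm \cite{Langton}, in the adelic form due to Heinloth \cite{Heinloth1}. One takes a limit which is as little unstable as possible, lifts a destabilizing reduction to all orders by successive modifications, and algebraizes it to reach a contradiction. This requires a Harder--Narasimhan theory and the uniformization theorem of Drinfeld and Simpson. Alper, Halpern-Leistner and Heinloth \cite{AHH} have since turned Langton's algorithm into a general theorem on stacks, whose input is a $\Theta$-stratification. None of these tools appears below. Halleck-Dubé \cite{HD} has recently extended the results of \cite{CL} to quasi-split group schemes. We consider neither this extension nor the point count of \cite[\S11]{CL}.
\end{paragr}

\begin{paragr}
Let $z$ be a uniformizer at $\infty$ and choose an eigenbasis of $\theta$ over $k[[z]]$. The traceless endomorphisms of $\ec$ over $C-\{\infty\}$ then form a subspace of $\mathfrak{sl}_n(k((z)))$. This subspace has Plücker coordinates $p_S$. Each of them has a weight under the diagonal torus which, suitably normalized, is a point $x_S$ of the space where $\xi$ lives.

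\begin{statement}{Theorem}\label{thm:intro2}
A triple is $\xi$-stable if and only if $\xi$ is interior to the convex hull of the points $x_S$ for which $p_S\neq0$.
\end{statement}

Openness of stability is now evident. Over a discrete valuation ring, two families with the same generic fibre differ by a cocharacter $\la$ of the torus, which merely rescales the $p_S$. Separatedness follows in a few lines. The stable limit corresponds to the $\la$ which minimizes
$$\la\longmapsto\sup_S\big(\bg x_S-\xi,\la\bd-v(p_S)\big).$$
We construct families only for $\la$ in a certain subspace. This is enough, because no direction outside that subspace can destabilize.

The closest precedent for Theorem \ref{thm:intro2} is due to Chen \cite{Chen}. On the affine Grassmannian of a classical group, he identifies a local version of $\xi$-stability with stability under a torus in a Plücker embedding. The subspace we use is the one given by the Krichever map, which Osipov \cite{Osipov} related to stability for sheaves of rank two. The Riemann--Roch computation of the weight of a filtration is classical; Heinloth \cite{Heinloth2} uses it, with the adjoint bundle, to characterize stable $G$-torsors and to prove separatedness. That semistable reduction in invariant theory is a minimization problem goes back to Burnol \cite{Burnol}; see also Maculan \cite{Maculan} and, for a treatment by weight polytopes, Gotou and Okuyama \cite{GO}. Our families are analogues of the twists by components of the special fibre familiar from compactified Jacobians \cite{Esteves}, written in terms of the cameral cover \cite{DG,Ngo}. No result of these works on stability is used.

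What appears to be new is Proposition \ref{prop:support}, including its case of infinite value, and the proof of properness drawn from it. The arguments for finite type, for the existence of one model, and for the Deligne--Mumford property are shortened versions of those of \cite{CL}, where it is also observed that two models differ by a cocharacter. The smoothness argument is that of \cite{BR,Ngo}. All of these are written out below.
\end{paragr}

\begin{paragr}
Sections \ref{sec:car} and \ref{sec:hitchin} fix the notation and introduce frames. Section \ref{sec:convex} defines the Plücker coordinates and computes the support function of their weights. Section \ref{sec:stab} deduces Theorem \ref{thm:intro2} (Proposition \ref{prop:criterion}) and states the main theorem (Theorem \ref{thm:main}), of which Theorem \ref{thm:intro} is a special case. Models over a discrete valuation ring are described in Section \ref{sec:models}. Sections \ref{sec:existence} and \ref{sec:separation} prove the existence and the uniqueness of stable limits. Section \ref{sec:DM} treats the infinitesimal properties.
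\end{paragr}

\section{The characteristic morphism}\label{sec:car}

\begin{paragr}[Notation.] ---
Let $G$ be a connected semisimple group over an algebraically closed field $k$, with maximal torus $T$, set of roots $\Phi$ and Weyl group $W$. We assume that $|W|$ is invertible in $k$. Gothic letters denote Lie algebras, except for the real vector space $\ago_T=X_*(T)\otimes\RR$ and its subspaces. We give $\ago_T$ the scalar product
$$\bg x,\la\bd=\sum_{\al\in\Phi}\al(x)\al(\la).$$

Let $\fc$ be the set of parabolic subgroups containing $T$. For $P\in\fc$, write $P=M_PN_P$ with $T\subset M_P$, and let $W_P$ be the Weyl group of $M_P$. Put $X_*(P)=\Hom(X^*(P),\ZZ)$ and $\ago_P=X_*(P)\otimes\RR$. The projection $\ago_T\to\ago_P$ identifies $\ago_P$ with the subspace of $\ago_T$ fixed by $W_P$. Choose a Borel subgroup between $T$ and $P$, and let $\hat\Delta_P$ be the set of fundamental weights attached to the simple roots in $N_P$; it does not depend on this choice.

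For $\la\in\ago_T$, let $P_\la\in\fc$ be the subgroup whose roots are those with $\al(\la)\geq0$. We have $P_\la=P$ exactly when $\bg\cdot,\la\bd$ is a combination of the elements of $\hat\Delta_P$ with all coefficients $>0$. In that case $W_P$ fixes $\la$.
\end{paragr}

\begin{paragr}[Standard facts.] --- \label{S:facts}
For $P\in\fc$, let $\chi_P:\pgo\to\car_P=\tgo/W_P$ be the projection to $\mathfrak{m}_P$ followed by the Chevalley map of $M_P$. We omit the index when $P=G$. Let $\tgo^{\reg}\subset\tgo$ be the open set where no $d\al$ vanishes, and $\car_P^{\reg}$ its image. Under our hypothesis on $|W|$ the following facts are classical (see \cite[\S1]{Ngo}, \cite{Riche} and \cite[I.5]{SS}).
\begin{itemize}
\item[(a)] The morphism $\tgo^{\reg}\to\car_P^{\reg}$ is an étale $W_P$-torsor, and $(s,y)\mapsto(\Ad(s)y,y)$ is an isomorphism
$$P/T\times\tgo^{\reg}\longrightarrow\pgo\times_{\car_P}\tgo^{\reg}.$$
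\item[(b)] The morphism $\chi:\ggo\to\car$ has a section (Kostant).
\item[(c)] There is a nondegenerate $G$-invariant bilinear form on $\ggo$.
\item[(d)] The map $sP\mapsto\Ad(s)\pgo$ is a closed immersion of $G/P$ into a Grassmannian of $\ggo$.
\end{itemize}
In (a), the case of $P$ follows from that of $M_P$, since $N_P$ acts simply transitively on $y+\mathfrak{n}_P$. Fact (d) holds because no $d\al$ is zero, so that $\pgo$ is its own normalizer in $\ggo$.
\end{paragr}

\section{The Hitchin fibration and its frames}\label{sec:hitchin}

\begin{paragr}[Hitchin triples.] ---
Let $C$, $g$, $D$, $\infty$ and $z$ be as in the introduction. (In \cite{CL} one has $k=\overline{\mathbb{F}}_q$ and $\deg D>2g$.) We trivialize $\oc_C(D)$ away from $D$ by the section $1$.

For a $k$-algebra $A$, an object of $\mc(A)$ is a triple $m=(\ec,\theta,t)$, where $\ec$ is a $G$-torsor on $C_A$, $\theta$ is a section of $\Ad(\ec)(D)$, and $t\in\tgo^{\reg}(A)$ satisfies $\chi(t)=\chi(\theta)(\infty)$. The scheme $\Ac$ classifies pairs $(a,t)$, where $a$ is a section over $C_A$ of the twist of $\car$ by $\oc_C(D)$ and $t\in\tgo^{\reg}(A)$ satisfies $\chi(t)=a(\infty)$. It is affine and of finite type. The Hitchin morphism is
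$$f:\mc\to\Ac,\qquad f(m)=(\chi(\theta),t).$$
The forgetful map from $\mc$ to the stack $\Bun_G$ of $G$-torsors is affine and of finite type. Thus $\mc$ is algebraic and locally of finite type, with affine diagonal.
\end{paragr}

\begin{paragr}[Reductions.] ---
Let $K$ be an extension of $k$, $m\in\mc(K)$ and $P\in\fc$. A \emph{reduction} $m_P$ of $m$ to $P$ is a $P$-torsor $\ec_P\subset\ec$ such that $\theta$ lies in $\Ad(\ec_P)(D)$ and $\chi_P(\theta)(\infty)=\chi_P(t)$. Its \emph{degree} $\deg(m_P)\in X_*(P)\subset\ago_T$ sends a character of $P$ to the degree of the associated line bundle.
\end{paragr}

\begin{paragr}[Frames.] ---
Let $m\in\mc(A)$ and $(a,t)=f(m)$. By \S\ref{S:facts}(a) and Hensel's lemma, $t$ has a unique lift $t_a\in\tgo^{\reg}(A[[z]])$ with $\chi(t_a)=a$. Away from $D$, a local section $e$ of $\ec$ identifies $\theta$ with an element $Y$ of $\ggo$; we say that $\theta$ \emph{reads} $Y$ in $e$.

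\begin{definition}
A \emph{frame} of $m$ is a section of $\ec$ over $A[[z]]$ in which $\theta$ reads $t_a$.
\end{definition}

By \S\ref{S:facts}(a), frames are the sections of a $T$-torsor over $A[[z]]$. This torsor is trivial as soon as it is trivial modulo $z$. So frames exist Zariski locally on $\Spec A$, and in particular when $A$ is local.

\begin{statement}{Lemma}\label{lem:frame}
Let $m_P$ be a reduction of $m\in\mc(K)$. Then $\chi_P(\theta)=\chi_P(t_a)$ over $K[[z]]$, and every frame of $m$ is a section of $\ec_P$. In particular $m$ has at most one reduction to $P$.
\end{statement}

\begin{proof}
There is a lift $y$ of $t$ to $K[[z]]$ with $\chi_P(y)=\chi_P(\theta)$. It satisfies $\chi(y)=a$, so $y=t_a$. By \S\ref{S:facts}(a), the sections of $\ec_P$ in which $\theta$ reads $t_a$ form a $T$-torsor. It is contained in the torsor of frames, hence equal to it. Finally, two sections of $\ec/P$ which agree over $K[[z]]$ are equal.
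\end{proof}
\end{paragr}

\section{The convex set of weights of a Hitchin triple}\label{sec:convex}

\begin{paragr}[Index sets.] ---
Fix a basis $u_1,\dots,u_d$ of $\ggo$ made of eigenvectors of $T$, with weights $\al_i\in\Phi\cup\{0\}$. The coefficients of an element of $\ggo((z))$ on the monomials $u_iz^n$ are indexed by $\{1,\dots,d\}\times\ZZ$. We call a subset $S$ of this product an \emph{index set} if, for all large $N$, it contains every $(i,n)$ with $n<-N$, and the remaining part
$$S_N=\{(i,n)\in S\mid n\geq-N\}$$
has exactly $d(N+1-g)$ elements. Since $\sum_i\al_i=0$, the weight $\nu_S=\sum_{(i,n)\in S_N}\al_i$ is independent of $N$ for $N$ large. Define $x_S\in\ago_T$ by
$$\bg x_S,\la\bd=-\nu_S(\la).$$
This number is an integer when $\la\in X_*(T)$.
\end{paragr}

\begin{paragr}[Plücker coordinates.] --- \label{S:plucker}
Let $A$ be noetherian and let $m\in\mc(A)$ be given with a frame. The frame expands each element of
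$$H_N=H^0(C_A,\Ad(\ec)(N\infty))$$
as a series in $\ggo\otimes z^{-N}A[[z]]$. Choose $N_0$ such that the corresponding $H^1$ vanishes for all $N\geq N_0$. For these $N$, the module $H_N$ is projective and commutes with base change. Its rank is $d(N+1-g)$, because $\Ad(\ec)$ has degree $0$.

After localizing $A$, choose a basis of $H_{N_0}$. Extend it to $H_{N_0+1},H_{N_0+2},\dots$ by adding at step $N$ sections with leading terms $u_1z^{-N},\dots,u_dz^{-N}$. For an index set $S$ and $N$ large, let
$$p_S\in A$$
be the minor of the basis of $H_N$ on the coefficients indexed by $S_N$. Passing from $N$ to $N+1$ gives a block triangular matrix whose new diagonal block is the identity. So $p_S$ is independent of $N$, up to a sign which we ignore. Every maximal minor of $H_N$, for $N\geq N_0$, is one of the $p_S$.

The family $(p_S)$ is determined by $m$ and the frame up to a common unit, and it commutes with base change. If $A$ is a field, the $p_S$ are not all zero, since a section is determined by its expansion.
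\end{paragr}

\begin{paragr}[The support function.] ---
Let $K$ be an extension of $k$ and let $m\in\mc(K)$ be given with a frame. The convex hull of the $x_S$ with $p_S\neq0$ has support function
$$h_m(\la)=\sup_{p_S\neq0}\bg x_S,\la\bd\in\RR\cup\{+\infty\}.$$
The next proposition shows, among other things, that $h_m$ does not depend on the frame.

\begin{statement}{Proposition}\label{prop:support}
Let $\la\in\ago_T$ and $P=P_\la$. If $m$ has a reduction $m_P$ to $P$, then $h_m(\la)=-\bg\deg(m_P),\la\bd$. Otherwise $h_m(\la)=+\infty$.
\end{statement}

\begin{proof}
Let $c_0<\dots<c_r$ be the values taken by the $\al_i(\la)$, and let $\ggo^j$ be the span of the $u_i$ with $\al_i(\la)\geq c_j$. This gives a $P$-stable filtration
$$\ggo=\ggo^0\supset\dots\supset\ggo^{r+1}=0,$$
of which $\pgo$ is a term. The frame embeds the generic fibre of $\Ad(\ec)$ in $\ggo\otimes K((z))$. Let $\vc^j\subset\Ad(\ec)$ be the subbundle whose rational sections are those lying in $\ggo^j\otimes K((z))$. Then
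\begin{equation}\label{eq:rank}
\rk\vc^j\leq\dim\ggo^j,
\end{equation}
with equality if and only if $\ggo^j\otimes K((z))$ is spanned by rational sections of $\Ad(\ec)$.

Let $\mu_N$ be the least value of $\nu_S(\la)$ on the nonzero maximal minors of $H_N$. The sequence $\mu_N$ is nonincreasing, with limit $-h_m(\la)$. Put
$$H_N^j=H_N\cap\big(\ggo^j\otimes K((z))\big)=H^0(C_K,\vc^j(N\infty)).$$
We claim that $\mu_N=\sum_jc_j\dim(H_N^j/H_N^{j+1})$. Take a basis of $H_N$ adapted to this filtration. A basis vector of level $j$ has nonzero coefficients only in weights $\geq c_j$, which gives the inequality $\geq$. The components of weight $c_j$ of the vectors of level $j$ are linearly independent, so they have a nonzero maximal minor. Putting these minors together for all $j$ gives a nonzero block triangular minor of $H_N$, which proves the claim.

For large $N$, the Riemann--Roch formula now gives
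\begin{equation}\label{eq:RR}
\mu_N=\sum_jc_j\deg(\vc^j/\vc^{j+1})+(N+1-g)\rho,\qquad\rho=\sum_jc_j\rk(\vc^j/\vc^{j+1}).
\end{equation}
Subtracting $\sum_jc_j\dim(\ggo^j/\ggo^{j+1})=\sum_i\al_i(\la)=0$ from $\rho$ and summing by parts, we find
$$\rho=\sum_{j\geq1}(c_j-c_{j-1})(\rk\vc^j-\dim\ggo^j).$$

Suppose that $m_P$ exists. By Lemma \ref{lem:frame} the frame lies in $\ec_P$, so $\vc^j=\ec_P\times^P\ggo^j$. Hence $\rho=0$, and \eqref{eq:RR} becomes
$$\mu_N=\sum_i\al_i(\la)\,\al_i(\deg(m_P))=\bg\deg(m_P),\la\bd.$$

Conversely, suppose that $h_m(\la)$ is finite. Then $\rho\geq0$ by \eqref{eq:RR}, so \eqref{eq:rank} is an equality for every $j$. In particular $\pgo\otimes K((z))$ is spanned by rational sections. By \S\ref{S:facts}(d), the $K((z))$-point of $\ec/P$ given by the frame is therefore defined over $K(C)$. Since $\ec/P$ is proper over $C_K$, this point extends to a section, that is, to a $P$-torsor $\ec_P\subset\ec$ containing the frame. In the frame, $\theta$ reads $t_a\in\tgo$. So $\theta$ lies in $\Ad(\ec_P)(D)$ over $K[[z]]$, hence everywhere, and $\chi_P(\theta)(\infty)=\chi_P(t)$. Thus $m$ has a reduction to $P$.
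\end{proof}
\end{paragr}

\section{$\xi$-stability}\label{sec:stab}

\begin{paragr}[The numerical criterion.] ---
Let $\xi\in\ago_T$. We recall two notions from \cite[\S6.1]{CL}.

\begin{definition}
A triple $m\in\mc(K)$ is \emph{$\xi$-stable} if
$$\varpi(\xi+\deg(m_P))<0$$
for every reduction $m_P$ of $m$ to some $P\in\fc$ and every $\varpi\in\hat\Delta_P$. We write $\mc^\xi$ for the stack of families all of whose fibres are $\xi$-stable, and $f^\xi$ for the restriction of $f$ to it. The parameter $\xi$ is \emph{in general position} if there is no $P\neq G$ in $\fc$ for which the image of $\xi$ in $\ago_P$ lies in $X_*(P)$.
\end{definition}

\begin{remark}
In \cite{CL} stability is written $\xi\in\mathcal{C}_m$, where $\mathcal{C}_m$ is an intersection of open cones, one for each reduction of $m$. The inequalities above are the ones defining these cones.
\end{remark}

\begin{statement}{Proposition}\label{prop:criterion}
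For $m\in\mc(K)$ the following conditions are equivalent:
\begin{enumerate}
\item $m$ is $\xi$-stable;
\item $h_m(\la)>\bg\xi,\la\bd$ for all $\la\neq0$;
\item there are $\eps>0$ and a finite set $\Sigma$ of index sets with $p_S\neq0$ such that, for all $\la\in\ago_T$,
$$\max_{S\in\Sigma}\bg x_S-\xi,\la\bd\geq\eps\|\la\|.$$
\end{enumerate}
If $\xi$ is in general position, they hold as soon as $h_m(\la)\geq\bg\xi,\la\bd$ for all $\la$.
\end{statement}

\begin{proof}
Conditions 2 and 3 are equivalent by compactness of the unit sphere. Condition 1 implies 2 by Proposition \ref{prop:support}, since $\bg\cdot,\la\bd$ is a positive combination of $\hat\Delta_{P_\la}$.

Now let $m_P$ be a reduction, let $\varpi\in\hat\Delta_P$, and define $\la$ by $\bg\cdot,\la\bd=\varpi$. The maximal parabolic subgroup $Q=P_\la$ contains $P$, so $m_P$ induces a reduction $m_Q$. By Proposition \ref{prop:support},
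$$\bg\xi,\la\bd-h_m(\la)=\varpi(\xi+\deg(m_Q))=\varpi(\xi+\deg(m_P)).$$
Hence 2 implies 1. If $\xi$ is in general position, the middle term is not zero, because $\varpi$ is a coordinate on the line $\ago_Q$ and $\deg(m_Q)\in X_*(Q)$. This gives the last assertion.
\end{proof}

Condition 3 says that $\xi$ is interior to the convex hull of the $x_S$, $S\in\Sigma$, so Theorem \ref{thm:intro2} is proved. By condition 2, a $\xi$-stable triple satisfies
\begin{equation}\label{eq:width}
h_m(\la)+h_m(-\la)>0\qquad\text{for all }\la\neq0.
\end{equation}
\end{paragr}

\begin{paragr}[Openness and finite type.] ---
We use two standard results on torsors. Let $B\supset T$ be a Borel subgroup. First, there is a constant $c\geq0$ such that every $G$-torsor on $C$ has a reduction to $B$ whose degree $\delta\in X_*(T)$ satisfies $\al(\delta)\geq-c$ for all simple roots $\al$ (Harder \cite{Harder1,Harder2}). Second, the $B$-torsors of a given degree form a stack of finite type.

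\begin{statement}{Proposition}\label{prop:ft}
The stack $\mc^\xi$ is open in $\mc$ and of finite type over $k$.
\end{statement}

\begin{proof}
In a family over a noetherian base, the $p_S$ are locally defined functions on the base (\S\ref{S:plucker}). So condition 3 of Proposition \ref{prop:criterion} is open.

Since $\mc\to\Bun_G$ is of finite type, it remains to show that the degrees $\delta$ of Harder's reductions $\ec_B$, for $m=(\ec,\theta,t)\in\mc^\xi(k)$, lie in a finite set. It suffices to bound $\al(\delta)$ from above for each simple root $\al$. Let $P\supset B$ be the maximal parabolic subgroup with $\al$ in $N_P$, and write $\hat\Delta_P=\{\varpi\}$.

Suppose that $\al(\delta)>\deg D+c|\Phi|$. Then $\beta(\delta)>\deg D$ for every root $\beta$ in $N_P$. So the bundle $(\ec_B\times^B\ggo/\pgo)(D)$ is filtered by line bundles of negative degree and has no nonzero section. Therefore $\theta$ lies in $\Ad(\ec_P)(D)$, where $\ec_P=\ec_B\times^BP$. We have $\chi_P(\theta)(\infty)=\chi_P(wt)$ for some $w\in W$, and $\ec_Pw$ is then a reduction of $m$ to $w^{-1}Pw$. Stability gives $\varpi(\delta)<-\varpi(w\xi)$. Now $\varpi$ is a nonnegative combination of the simple roots in which $\al$ occurs, and all simple roots are $\geq-c$ on $\delta$. This bounds $\al(\delta)$.
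\end{proof}
\end{paragr}

\begin{paragr}[The main theorem.] ---
The following statement contains the main theorem of \cite[\S6.2]{CL}.

\begin{statement}{Theorem}\label{thm:main}
For every $\xi\in\ago_T$, the stack $\mc^\xi$ is a smooth Deligne--Mumford stack of finite type over $k$, and $f^\xi:\mc^\xi\to\Ac$ is separated. If $\xi$ is in general position, $f^\xi$ is proper.
\end{statement}

\begin{proof}
The assertions on $\mc^\xi$ are Proposition \ref{prop:ft} and Theorem \ref{thm:DM}. Those on $f^\xi$ follow from Theorems \ref{thm:existence} and \ref{thm:separation}, by the valuative criteria for discrete valuation rings \cite[Theorems 4.18 and 4.19]{DM}.
\end{proof}
\end{paragr}

\section{Description of the models over a discrete valuation ring}\label{sec:models}

\begin{paragr}[Notation.] --- \label{S:dvr}
In this section and the next two, $R$ is a discrete valuation ring containing $k$, with uniformizer $\pi$, valuation $v$, fraction field $K$ and residue field $\kappa$. We fix $(a,t)\in\Ac(R)$ and a triple $m_K=(\ec_K,\theta_K,t)\in\mc(K)$ above it. A \emph{model} is an object $m\in\mc(R)$ together with an identification of its generic fibre with $m_K$. It lies above $(a,t)$. Its special fibre is written $m_\kappa$.

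Let $\oc$ be the local ring of $C_R$ at the generic point of $C_\kappa$, with fraction field $F=K(C)$. Let $\oc'$ be the localization of $R[[z]]$ at the prime $(\pi)$. Then $\oc\subset\oc'$ are discrete valuation rings with the same uniformizer $\pi$, and with residue fields $\kappa(C)\subset\kappa((z))$. Since $a=\chi(t_a)$ over $\oc'$, we have $a\in\car^{\reg}(\oc)$.
\end{paragr}

\begin{paragr}[Gluing.] ---
The scheme $C_R$ is regular of dimension $2$. So a $G$-torsor defined outside finitely many closed points of $C_\kappa$ extends to $C_R$ \cite[Théorème 6.13]{CTS}. By normality, the same is true of a section of an affine $C_R$-scheme.

\begin{statement}{Lemma}\label{lem:glue}
Let $\ec_0$ be a $G$-torsor over $\oc$, let $\theta_0$ be a section of $\Ad(\ec_0)$, and let $\gamma:(\ec_0,\theta_0)\to(\ec_K,\theta_K)$ be an isomorphism over $F$. There is a model whose restriction to $\oc$ is identified by $\gamma$ with $(\ec_0,\theta_0)$.
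\end{statement}

\begin{proof}
Spread $(\ec_0,\theta_0)$ out to an open set $U\subset C_R$ meeting $C_\kappa$, small enough for $\gamma$ to be defined on $U_K$. Gluing gives a pair on $U\cup C_K$. The complement of this open set is a finite set of closed points of $C_\kappa$, so the pair extends to $C_R$. The equality $\chi(\theta)=a$ holds on $C_K$, hence on $C_R$.
\end{proof}

\begin{statement}{Lemma}\label{lem:onemodel}
A model exists after replacing $K$ by a finite extension, and $R$ by a discrete valuation ring of that extension which dominates it.
\end{statement}

\begin{proof}
By \S\ref{S:facts}(b) there is $X\in\ggo(\oc)$ with $\chi(X)=a$. By \S\ref{S:facts}(a), the sections of $\ec_K$ in which $\theta_K$ reads $X$ form a torsor over $F$ under a torus, the centralizer of $X$. Every torsor under a torus over $\overline{K}(C)$ is trivial, by Tsen's theorem (see \cite[X, \S7]{Serre}). So our torsor has a point after a finite extension of $K$. Apply Lemma \ref{lem:glue} to the trivial torsor and to $X$.
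\end{proof}
\end{paragr}

\begin{paragr}[Relative position of two models.] --- \label{S:position}
Fix a model $m$ and a frame $e$ of $m$, with Plücker coordinates $p_S\in R$. Their reductions modulo $\pi$ are the coordinates of $m_\kappa$, so at least one of them is a unit. For $p_S\neq0$ and $\la\in\ago_T$, put
$$\ell_S(\la)=\bg x_S,\la\bd-v(p_S),\qquad\psi(\la)=\sup_{p_S\neq0}\ell_S(\la)\in\RR\cup\{+\infty\}.$$

Let $m'$ be another model. Over $R[[z]][1/\pi]$, a frame of $m'$ differs from $e$ by a point of $T$. As $\pi$ is a prime element of $R[[z]]$, the group of units of this ring is $\pi^\ZZ\times R[[z]]^\times$. Hence there is a unique $\la\in X_*(T)$ such that
$$e'=e\,\la(\pi)^{-1}$$
is a frame of $m'$. We call $\la$ the \emph{position} of $m'$.

\begin{statement}{Lemma}\label{lem:rescale}
If $m'$ has position $\la$, then $\psi(\la)$ is finite. The coordinate $p'_S$ of $(m',e')$ is nonzero exactly when $p_S$ is, and then
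$$v(p'_S)=\psi(\la)-\ell_S(\la).$$
\end{statement}

\begin{proof}
Over $K$ the two models have the same spaces $H_N$. The expansion of a section in $e'$ is $\Ad(\la(\pi))$ applied to its expansion in $e$. So $p'_S=u\,\pi^{\nu_S(\la)}p_S$, with $u\in K^\times$ independent of $S$. This gives $v(p'_S)=v(u)-\ell_S(\la)$. The least of these valuations is $0$, whence $v(u)=\psi(\la)$.
\end{proof}
\end{paragr}

\begin{paragr}[Positions which occur.] ---
The cameral cover $Z=\chi^{-1}(a)\subset\tgo\times\Spec\oc$ is a finite étale $W$-torsor over $\oc$, and $t_a$ is an $\oc'$-point of $Z$. Let $q\in Z$ be the image of the closed point of $\Spec\oc'$. Let $W_0\subset W$ be the stabilizer of $q$, and let $\ago_0\subset\ago_T$ be the subspace fixed by $W_0$. Then $\Lambda=X_*(T)\cap\ago_0$ is a lattice in $\ago_0$. These objects depend only on the image of $(a,t)$ in $\Ac(\kappa)$.

\begin{statement}{Proposition}\label{prop:positions}
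\begin{enumerate}
\item Every element of $|W_0|\Lambda$ is the position of a model.
\item For every model $m'$ and every $\mu\in\ago_T$ outside $\ago_0$, we have $h_{m'_\kappa}(\mu)=+\infty$.
\end{enumerate}
\end{statement}

\begin{proof}
1. Let $\la\in\Lambda$. By the Chinese remainder theorem, there is a function $b$ on $Z$ which is a uniformizer at $q$ and a unit at the other closed points. It is invertible on $Z_F$. Define a $W$-equivariant morphism $\tau:Z_F\to T$ by
$$\tau(y)=\prod_{w\in W}(w^{-1}\la)\big(b(wy)\big)^{-1}.$$
The element $b(wt_a)\in\oc'$ has valuation $1$ if $w\in W_0$, and $0$ otherwise. Therefore
\begin{equation}\label{eq:tau}
\tau(t_a)\in\la(\pi)^{-|W_0|}\,T(\oc').
\end{equation}

By \S\ref{S:facts}(a), the local sections $s$ of $\ec_K$ over $F$ in which $\theta_K$ reads some element $y$ of $\tgo$ form a torsor under the normalizer of $T$. As $\tau$ is equivariant, the rule $\gamma(s)=s\,\tau(y)$ defines an automorphism $\gamma$ of $(\ec_K,\theta_K)$ over $F$. Let $m'$ be the model obtained by applying Lemma \ref{lem:glue} to $\gamma$ and to the restriction of $m$ to $\oc$. Then $\gamma(e)=e\,\tau(t_a)$ is a section of the torsor of $m'$ over $\oc'$ in which the Higgs field reads $t_a$. It thus differs from a frame of $m'$ by an element of $T(\oc')$. By \eqref{eq:tau}, the position of $m'$ is $|W_0|\la$.

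2. Suppose that $h_{m'_\kappa}(\mu)$ is finite. By Proposition \ref{prop:support}, $m'_\kappa$ has a reduction to $P=P_\mu$. Let $\bar t_a$ be the reduction of $t_a$ modulo $\pi$. By Lemma \ref{lem:frame}, the point $\chi_P(\bar t_a)$ of $\car_P$ is defined over $\kappa(C)$. For $w\in W_0$, the points $w\bar t_a$ and $\bar t_a$ both lie over $q$, so they satisfy the same polynomial equations over $\kappa(C)$. Hence $\chi_P(w\bar t_a)=\chi_P(\bar t_a)$, and $w\in W_P$ by \S\ref{S:facts}(a). As $W_P$ fixes $\mu$, we get $\mu\in\ago_0$.
\end{proof}
\end{paragr}

\section{The valuative criterion: existence}\label{sec:existence}

\begin{paragr}
We keep the notation of \S\ref{S:dvr}.

\begin{statement}{Theorem}\label{thm:existence}
Suppose that $\xi$ is in general position and that $m_K$ is $\xi$-stable. After replacing $K$ by a finite extension, and $R$ by a discrete valuation ring of that extension which dominates it, $m_K$ has a model with $\xi$-stable special fibre.
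\end{statement}

By Lemma \ref{lem:onemodel} we may assume that there is a model $m$. We choose a frame of $m$ and form the functions $\ell_S$ and $\psi$ of \S\ref{S:position}.
\end{paragr}

\begin{paragr}[The minimum.] ---
Although there are infinitely many $\ell_S$, only finitely many matter at a time.

\begin{statement}{Lemma}\label{lem:min}
On each compact subset of $\ago_0$, the function $\psi$ is the maximum of finitely many $\ell_S$. The restriction of $\psi-\bg\xi,\cdot\bd$ to $\ago_0$ attains its minimum at a point $\la_0\in\Lambda\otimes\mathbb{Q}$.
\end{statement}

\begin{proof}
The function $\psi$ is convex. It is finite on the lattice $|W_0|\Lambda$, by Proposition \ref{prop:positions} and Lemma \ref{lem:rescale}. So it is finite and continuous on $\ago_0$.

Let $\Omega\subset\ago_0$ be compact, and let $c$ bound $|\psi|$ at the points of $\ago_0$ within distance $1$ of $\Omega$. To compute $\psi$ on $\Omega$, we need only the $\ell_S$ which are $\geq-c-1$ at some point of $\Omega$. Such an $\ell_S$ is $\leq c$ on the unit ball of $\ago_0$ around that point. So its slope on $\ago_0$ is at most $2c+1$, and its constant term is bounded as well. Since the $\ell_S$ take integer values on $\Lambda$, they have only finitely many such restrictions to $\ago_0$. This proves the first assertion.

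Condition 3 of Proposition \ref{prop:criterion}, applied to $m_K$, gives
$$\psi(\la)-\bg\xi,\la\bd\geq\eps\|\la\|-\max_{S\in\Sigma}v(p_S).$$
So the minimum on $\ago_0$ exists and is attained in some rational polytope. By the first assertion, this polytope is a finite union of rational polytopes on each of which the function is affine. The minimum is attained at one of their vertices.
\end{proof}
\end{paragr}

\begin{paragr}[Proof of Theorem \ref{thm:existence}.] ---
Replacing $R$ by $R[\pi^{1/n}]$ multiplies each $v(p_S)$ by $n$. It therefore replaces $\psi(\la)$ by $n\psi(\la/n)$ and $\la_0$ by $n\la_0$, and it changes neither $\kappa$ nor $W_0$. So we may assume that $\la_0\in|W_0|\Lambda$. By Proposition \ref{prop:positions}, there is a model $m'$ of position $\la_0$. By the last assertion of Proposition \ref{prop:criterion}, it suffices to show that
$$h_{m'_\kappa}(\mu)\geq\bg\xi,\mu\bd\qquad\text{for all }\mu\in\ago_T.$$

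If $\mu\notin\ago_0$, the left side is $+\infty$ by Proposition \ref{prop:positions}. If $\mu\in\ago_0$, Lemma \ref{lem:min} provides an index set $S$ such that $\psi=\ell_S$ on a segment $[\la_0,\la_0+\eta\mu]$ with $\eta>0$. Since $\psi-\bg\xi,\cdot\bd$ is minimal at $\la_0$, we have $\bg x_S,\mu\bd\geq\bg\xi,\mu\bd$. Since $\ell_S(\la_0)=\psi(\la_0)$, the coordinate $p'_S$ is a unit by Lemma \ref{lem:rescale}. Hence $h_{m'_\kappa}(\mu)\geq\bg x_S,\mu\bd\geq\bg\xi,\mu\bd$.\hfill$\square$
\end{paragr}

\section{Separatedness of $f^\xi$}\label{sec:separation}

\begin{paragr}
Here $\xi$ is arbitrary, and the notation is again that of \S\ref{S:dvr}.

\begin{statement}{Theorem}\label{thm:separation}
Let $m$ and $m'$ be two models of $m_K$ with $\xi$-stable special fibres. The identification of their generic fibres extends uniquely to an isomorphism over $R$.
\end{statement}

\begin{proof}
Choose a frame of $m$, and let $\la$ be the position of $m'$. If $p_S$ is a unit, then $\bg x_S,\la\bd=\ell_S(\la)\leq\psi(\la)$. If $p'_S$ is a unit, then $\bg x_S,\la\bd\geq\ell_S(\la)=\psi(\la)$ by Lemma \ref{lem:rescale}. Thus
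$$h_{m_\kappa}(\la)\leq\psi(\la)\leq-h_{m'_\kappa}(-\la).$$
If $\la\neq0$, Proposition \ref{prop:criterion} makes the left term $>\bg\xi,\la\bd$ and the right term $<\bg\xi,\la\bd$. So $\la=0$.

The identification of the generic fibres is a section over $C_K$ of the affine $C_R$-scheme of isomorphisms between the two torsors. As $\la=0$, it carries a frame to a frame. It is therefore defined over $\oc'$, and so over $\oc=\oc'\cap F$. Being defined in codimension $1$, it extends to $C_R$. By density of $C_K$, the extension is unique and respects the Higgs fields.
\end{proof}
\end{paragr}

\section{$\mc^\xi$ is a smooth Deligne--Mumford stack}\label{sec:DM}

\begin{paragr}
Both remaining properties come from one vanishing lemma.

\begin{statement}{Theorem}\label{thm:DM}
For every $\xi\in\ago_T$, the stack $\mc^\xi$ is smooth over $k$ and is a Deligne--Mumford stack.
\end{statement}

\begin{statement}{Lemma}\label{lem:vanish}
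Let $K$ be an algebraically closed extension of $k$, $m=(\ec,\theta,t)\in\mc(K)$, and $\lc$ a line bundle on $C_K$. Let $\varphi$ be a section of $\Ad(\ec)\otimes\lc$ with $[\theta,\varphi]=0$. Then $\varphi=0$ in each of the following cases:
\begin{enumerate}
\item $\deg\lc<0$;
\item $\lc$ is trivial and $m$ is $\xi$-stable.
\end{enumerate}
\end{statement}

\begin{proof}
In a frame, $\varphi$ reads an element $Y$ which commutes with $t_a$, so $Y\in\tgo\otimes K[[z]]$. A homogeneous invariant polynomial of degree $n>0$, evaluated on $\varphi$, is a global section of $\lc^{\otimes n}$. In case 1 these sections vanish, so $\chi(Y)=\chi(0)$ and $Y=0$.

In case 2 these sections are constant. Since $\tgo\to\car$ is finite, $Y$ is constant too. Let $L$ be its centralizer in $G_K$. The orbit of the semisimple element $Y$ is closed and isomorphic to $G_K/L$ \cite[9.1, 9.2]{Borel}. The section $\varphi$ takes values in this orbit over $K[[z]]$, hence over all of $C_K$. So the sections of $\ec$ in which $\varphi$ reads $Y$ form an $L$-torsor $\ec_L$, which contains the frame.

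Suppose that $Y\neq0$, and let $W_Y$ be its stabilizer in $W$. Average $Y\in X_*(T)\otimes K$ over $W_Y$, whose order is invertible in $K$. This shows that $W_Y$ fixes some nonzero $\la\in X_*(T)$. The group $L$ is generated by $T$, representatives of $W_Y$, and the root groups with $d\al(Y)=0$ \cite[\S3]{Steinberg}. For such a root, the reflection $s_\al$ lies in $W_Y$, so $\al(\la)=0$. Hence $L$ centralizes $\la$.

The grading of $\ggo$ by $\la$ therefore induces a grading of $\Ad(\ec)=\ec_L\times^L\ggo$. So each $H_N$ is a graded subspace of $\ggo\otimes K((z))$, and $\nu_S(\la)$ has the same value on all nonzero minors. This gives $h_m(\la)+h_m(-\la)=0$, contradicting \eqref{eq:width}.
\end{proof}
\end{paragr}

\begin{paragr}[Proof of Theorem \ref{thm:DM}.] ---
By case 2 of the lemma, the automorphism group scheme of a geometric point of $\mc^\xi$ has Lie algebra zero. So the diagonal of $\mc^\xi$ is unramified, and $\mc^\xi$ is a Deligne--Mumford stack.

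Forgetting $t$ is an étale morphism to the stack of pairs $(\ec,\theta)$. The obstructions to deforming such a pair lie in $\mathbb{H}^2$ of the complex
$$\ad(\theta):\Ad(\ec)\to\Ad(\ec)(D),$$
placed in degrees $0$ and $1$ (\cite{BR}, \cite[\S4.14]{Ngo}). By Serre duality and \S\ref{S:facts}(c), this group is dual to the space of sections of $\Ad(\ec)\otimes\Omega^1_C(-D)$ which commute with $\theta$. As $\deg D>2g-2$, that space is zero by case 1 of the lemma. So $\mc$ is smooth, and so is its open substack $\mc^\xi$.\hfill$\square$
\end{paragr}

\end{document}
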